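\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Kh}{\mathcal{Z}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\hW}{\widehat{\mathfrak{W}}}
\newcommand{\cW}{c\mathfrak{W}}
\newcommand{\AD}{\mathfrak{A}^{\mathrm{D}}}
\newcommand{\glt}{\mathfrak{gl}_2}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\cupf}{\mathrm{cup}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eul}{\mathrm{eul}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\isocomb}{\mathtt{comb}}
\newcommand{\isotop}{\mathtt{top}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
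\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Colorings, foams and type $\mathrm{D}$ arc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the multiplication of the $\glt$ web algebra by one closed sign formula.
As an application we give a short proof of the theorem of Ehrig, Tubbenhauer and Wilbert
that the type $\mathrm{D}$ arc algebra is an idempotent truncation of the web algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

The \emph{web algebra} $\W$ is built from Blanchet's singular cobordisms \cite{Bl}, called foams,
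in the way that Khovanov's arc algebra \cite{Kh} is built from ordinary cobordisms.
The extra facets of a foam contribute signs. These make link homology functorial, but they are
hard to keep track of.

Ehrig, Tubbenhauer and Wilbert \cite{ETW}, extending \cite{EST}, gave a \emph{combinatorial model}
of $\W$, that is, an explicit basis together with a rule for multiplying. They fix the basis by
a series of algorithms and restore a normal form after every saddle, distinguishing six kinds of steps.

\begin{question}
Can the sign of a product in $\W$ be read off all at once?
\end{question}

Signs are also the main difficulty in the \emph{type $\mathrm{D}$ arc algebra} $\AD$ of
Ehrig and Stroppel \cite{ES}, which comes from perverse sheaves on isotropic Grassmannians.
In \cite{ETW} this algebra is embedded into $\W$, by way of the model and a sign adjusted copy of $\AD$.

\begin{question}
Is there a direct reason why the signs in $\AD$ and in $\W$ agree?
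\end{question}

We answer both questions, and thereby obtain short proofs of the following results.

\subsubsection*{The results in brief}

Let $\cW$ be the algebra spanned by dotted webs whose product is Khovanov's, multiplied by
the sign in \eqref{eq:product}.

\begin{maintheorem}\label{thm:A}
There is an isomorphism of graded algebras $\isocomb\colon\cW\to\W$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
There is an embedding of graded algebras $\isotop\colon\AD\hookrightarrow\W$.
Its image is an idempotent truncation, so it induces an embedding of bimodule $2$-categories.
\end{maintheorem}

Theorem~\ref{thm:B} is the second main theorem of \cite{ETW}. Theorem~\ref{thm:A} is the first,
with one difference. Our model has the same basis as theirs, but its multiplication is given by one
formula instead of the list of local signs in \cite[Section 4.2]{ETW}. We do not rederive that list;
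Example~\ref{ex:digon} explains why. Section~\ref{sec:webalg} makes precise how ill-oriented webs are treated.

\subsubsection*{Upshot}

The proofs use neither foam manipulations nor normal forms. They rest on three observations.
First, the value of a closed foam is that of its underlying surface times a sign, which can be read off
from any one coloring of its facets. Second, this sign factors when the foam is cut in two, because the
sign of a permutation is multiplicative. This gives the basis and Theorem~\ref{thm:A}.
Third, for suitably chosen webs the sign counts splits of certain plane curves,
and these occur exactly at the splits that carry a sign in $\AD$. This gives Theorem~\ref{thm:B}.

Several ingredients come from earlier work. The state sum \eqref{eq:statesum} is the rank two case of the
Robert--Wagner formula \cite{RW}, which we rederive with Lee's idempotents \cite{Le} because our
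ordinary facets are not oriented. For oriented webs, foams were compared with ordinary cobordisms by
Queffelec--Wedrich \cite{QW} and by Beliakova--Hogancamp--Putyra--Wehrli \cite{BHPW}. The latter
construct cup foam bases and identify oriented web algebras with Khovanov's, and
Krushkal--Wedrich \cite{KW} give bases in which each elementary foam acts with one overall sign.
These are the results closest to Theorem~\ref{thm:A}. They fix an orientation, whereas $\AD$
involves many boundary orientations at once, and we do not use them.
From \cite{ETW} we take the idea of turning marks into phantom edges of alternating direction,
and the rescaling in \eqref{eq:top}. We connect these edges differently, which is what makes the third
observation true. For another realization of type $\mathrm{D}$ arc algebras, by the Hecke category, see \cite{Mi}.

\subsubsection*{The content in a nutshell}

Sections~\ref{sec:foams} and~\ref{sec:webalg} set up foams, colorings and the web algebra.
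Section~\ref{sec:model} defines the model and Section~\ref{sec:typeD} the embedding.
The proofs are collected in Section~\ref{sec:proofs}.

\begin{convention}
The ground ring $\K$ is any commutative ring. Algebras need not be unital or associative.
Let $A=\K[X]/(X^2)$ be the Frobenius algebra with $\tr(1)=0$ and $\tr(X)=1$, so that
$\Delta(1)=1\otimes X+X\otimes 1$. We write $\Kh$ for its TQFT, in which a dot acts by $X$,
and $a\mapsto\bar a$ for the automorphism $X\mapsto -X$.
\end{convention}

\section{Foams and their colorings}\label{sec:foams}

\subsection{Webs, foams and the singular TQFT}

A \emph{web} is a plane trivalent graph, possibly with boundary points and closed edges.
It has unoriented \emph{ordinary} edges and oriented \emph{phantom} edges, and exactly one of the three
edges at a vertex is phantom. A vertex is a \emph{source} if its phantom edge starts there, and a
\emph{sink} otherwise. A phantom edge has a left and a right side, so every vertex has a \emph{left} and a
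\emph{right} ordinary edge. The web $u^{\ast}$ is the mirror image of $u$ with all orientations reversed.
This operation preserves left and right.

The ordinary edges of a closed web $\Gamma$ form disjoint curves, its \emph{circles}.
We call $\Gamma$ \emph{well-oriented} if sources and sinks alternate along every circle.
Equivalently, its ordinary edges can be oriented to give a $\glt$-web, meaning that they point
into sources and out of sinks.

A \emph{foam} $f\colon\Gamma\to\Gamma'$ in $\mathbb{R}^2\times[0,1]$ consists of an embedded dotted
cobordism $\hat f$ between the circles, and an embedded oriented phantom surface.
The latter is bounded by the phantom edges and by disjoint curves on $\hat f$, the \emph{seams},
and it meets $\hat f$ nowhere else. Cutting along the seams gives the ordinary and phantom \emph{facets}.
The orientation gives each phantom facet a left and a right side, which must match those of the phantom edges.
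Thus every seam has a left and a right ordinary facet. If $\Gamma$ is empty, every seam that is not closed
joins a source to a sink. We put $\deg f=-\chi(\hat f)+2\,\#\text{dots}$, and write $f^{\ast}$ for $f$
reflected in a horizontal plane, with left and right retained.

\begin{definition}\label{def:eval}
Let $f$ be a closed foam. An ordinary facet with $b$ boundary circles gives, through $\Kh$, an element of
$A^{\otimes b}$. At each seam contract the two tensor factors by
$a_{\mathrm{left}}\otimes a_{\mathrm{right}}\mapsto\tr(\bar a_{\mathrm{left}}a_{\mathrm{right}})$.
Multiply by $(-1)^{g-1}$ for each phantom facet of genus $g$. The result is $\ev{f}\in\K$.

For a closed web $\Gamma$, let $\T(\Gamma)$ be the graded span of all foams $\varnothing\to\Gamma$,
modulo those linear combinations $f$ with $\ev{gf}=0$ for all $g\colon\Gamma\to\varnothing$.
\end{definition}

This is Blanchet's evaluation, the one determined by the neck cutting, sphere and theta foam relations,
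and $\T$ is the singular TQFT obtained from it by the universal construction \cite{BHMV}.
The other sign convention for theta foams amounts to reversing all phantom orientations.
Dots on phantom facets would be scalars, so we omit them.

\subsection{Colorings}

\begin{definition}
A \emph{coloring} $\kappa$ of a web or foam labels each ordinary edge or facet by $\pm1$, with opposite
labels on the left and on the right of each vertex or seam. A vertex or seam is \emph{odd} if the label
on its right is $-1$. The \emph{negative part} $\Gamma_-$ or $f_-$ is the union of all negative and all phantom
edges or facets. It is a one-manifold or a surface, respectively.

If a closed colored foam $f$ has $\theta(f)$ odd seams and $\delta(f)$ dots on negative facets, put
\[
\varepsilon(f,\kappa)=(-1)^{\chi(f_-)/2+\theta(f)+\delta(f)}.
\]
\end{definition}

\begin{proposition}\label{prop:eval}
If a closed foam $f$ has no coloring, then $\ev f=0$. Otherwise
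$\ev f=\varepsilon(f,\kappa)\,\Kh(\hat f)$ for every coloring $\kappa$.
\end{proposition}

\subsection{Cup foam bases}

A \emph{seaming} of a closed web matches the vertices of each circle $C$ by disjoint arcs, again called
seams, in a disc with boundary $C$. Each seam must join a source and a sink whose phantom edges
are attached to the same side of $C$. The seams cut the discs into \emph{faces}.
The seams and phantom edges together form closed curves, the \emph{loops}; a closed phantom edge counts as a loop.

A seaming determines a \emph{cup foam} $\varnothing\to\Gamma$. Hang the discs below the circles as disjoint
bowls. The regions between the bowls are balls and one half-space, and each loop lies on the boundary
of one region. So the loops bound disjoint discs, which we take as phantom facets.
Every coloring of $\Gamma$ extends uniquely to the faces, hence to the cup foam.

Choose a base point on each circle. For a set $\alpha$ of circles, with complement $\alpha^c$,
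let $\cupf_\alpha$ be the cup foam with a dot next to the base point of each circle in $\alpha$.

\begin{proposition}\label{prop:basis}
Every well-oriented closed web $\Gamma$ has a seaming. For any seaming and any base points,
the $\cupf_\alpha$ form a basis of $\T(\Gamma)$, and every foam $f\colon\varnothing\to\Gamma$ satisfies
\begin{equation}\label{eq:expand}
f=\sum_\alpha
\frac{\ev{\cupf_{\alpha^c}^{\ast}\,f}}{\ev{\cupf_{\alpha^c}^{\ast}\,\cupf_\alpha}}\;\cupf_\alpha
\end{equation}
in $\T(\Gamma)$. The denominators are $\pm1$.
\end{proposition}

\section{The web algebra}\label{sec:webalg}

Fix a sequence of points on a horizontal line, $2K$ of them ordinary and the others phantom with
given directions. A \emph{cup web} is a web below the line with this boundary.
For cup webs $u,v,w$, the \emph{multiplication foam}
\[
m\colon uv^{\ast}\sqcup vw^{\ast}\longrightarrow uw^{\ast}
\]
is the identity on $u$ and $w^{\ast}$, and cancels $v^{\ast}$ against $v$ by saddles and caps.
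It consists of $u\times[0,1]$, $v\times[0,1]$ and $w\times[0,1]$, joined by one disc for each boundary point.

\begin{definition}
Let $\hW$ be the sum of the spaces $\T(uv^{\ast})\{K\}$, with degrees shifted up by $K$,
over all boundary sequences and all pairs of cup webs. The product
$\T(uv^{\ast})\otimes\T(v'w^{\ast})\to\T(uw^{\ast})$ is induced by $m$ if $v=v'$, and is zero otherwise.

The \emph{web algebra} $\W$ is the sum of those summands for which $uv^{\ast}$ is well-oriented.
As in \cite{ETW}, the other summands, and the products landing in them, are replaced by zero.
\end{definition}

The products are graded since $\deg m=K$. The algebra $\hW$ is associative, because the two bracketings
give isotopic foams. The bent identity foams $1_u\in\T(uu^{\ast})$ are orthogonal idempotents which cut out the summands.

\begin{remark}\label{rem:compare}
We compare this with the set-up of \cite{ETW}.

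(a) There a foam is required to have ordinary facets that can be oriented compatibly with the seams.
Gluing along unoriented edges can destroy this property, which is why we evaluate all foams.
For well-oriented $\Gamma$ the space $\T(\Gamma)$ is the same either way, by Proposition~\ref{prop:basis},
since cup foams and their reflections have the property. One may prefer to declare a product zero
whenever $m$, or a web it passes through, cannot be oriented. This is a condition on $(u,v,w)$ alone,
so Theorem~\ref{thm:A} survives if it is imposed on $\cW$ too. Theorem~\ref{thm:B} is unaffected,
because by Lemma~\ref{lem:standard} every $m$ occurring there is orientable or has no coloring.

(b) The spaces $\T(\Gamma)$ are also presented in \cite{ETW} by local relations which hold in $\T$.
These relations evaluate closed foams, make phantom saddles invertible, remove phantom digons and closed
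phantom edges, and replace a closed ordinary edge by two copies of the empty web.
The neighboring vertices found in the proof of Proposition~\ref{prop:basis} become the corners of a
phantom digon after one phantom saddle. So, by induction, the presented space of a well-oriented web with
$n$ circles is spanned by $2^n$ elements. Its surjection onto $\T(\Gamma)$, which is free of rank $2^n$,
is therefore bijective.
\end{remark}

\section{The combinatorial model}\label{sec:model}

\subsection{Dotted webs and their product}

Choose a seaming and base points for every well-oriented web $uv^{\ast}$. Any choice will do, for example
that of \cite{ETW}. A \emph{dotted web} of shape $uv^{\ast}$ is this web with dots on some of its base points.
Its degree is $K-\#\text{circles}+2\,\#\text{dots}$.

Let $U,V,Y$ be dotted webs of shapes $uv^{\ast}$, $vw^{\ast}$ and $uw^{\ast}$.
Let $n_{U,V}^{Y}$ be the matrix coefficient of $\Kh(\hat m)$, where an undotted circle stands for $1$ and
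a dotted one for $X$. This is Khovanov's product of the underlying circle diagrams:
merge or split once for each ordinary arc of $v$, and pair each circle of $v$ with its mirror image by the trace.

A \emph{coloring of $(u,v,w)$} consists of colorings of $u$, $v$ and $w$ which agree at the boundary points.
It is the same thing as a coloring of $m$. Given one, we count the following.
\begin{itemize}
\item For each of the three closed webs $\Gamma$, let $\odd(\Gamma)$ be the number of odd seams, and
\[
\eul(\Gamma)=\#\text{negative faces}+\#\text{loops}-\#\text{seams}.
\]
\item Let $p$ be the number of boundary points that are negative or phantom.
\item Each odd vertex of $u$, $v$ or $w$ lies on two seams, one in each closed web containing it.
So the odd seams of the three closed webs form cycles. Let $\cyc$ be their number.
\item Let $\delta(U)$ be the number of dots of $U$ on negative edges.
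\end{itemize}
Put
\begin{equation}\label{eq:E}
E=\tfrac12\Big(\eul(uv^{\ast})+\eul(vw^{\ast})-\eul(uw^{\ast})-\tfrac p2\Big)+\cyc+\odd(uw^{\ast}).
\end{equation}

\begin{definition}
The graded algebra $\cW$ has the dotted webs as a basis. If $uw^{\ast}$ is well-oriented and
$(u,v,w)$ has a coloring, choose one and set
\begin{equation}\label{eq:product}
U\cdot V=\sum_Y(-1)^{E+\delta(U)+\delta(V)+\delta(Y)}\;n_{U,V}^{Y}\;Y .
\end{equation}
All other products of dotted webs are zero.
\end{definition}

\subsection{The combinatorial realization}

Here is the precise form of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:model}
The number $E$ is an integer, and \eqref{eq:product} does not depend on the coloring.
Sending each dotted web to its dotted cup foam defines an isomorphism of graded algebras
$\isocomb\colon\cW\to\W$.
\end{theorem}

In the same way, Propositions~\ref{prop:eval} and~\ref{prop:basis} give the matrix of any foam $f$ between
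well-oriented closed webs: it is zero, or it is the matrix of $\Kh(\hat f)$ with explicit signs.
After bending, this describes both compositions in the foam $2$-category.

\begin{example}\label{ex:digon}
Let $u$ be one ordinary cup, and let $v$ be $u$ with a phantom edge attached below it, forming a digon.
Color the boundary points of $(u,v,u)$ by $+1$. Then $\eul(uv^{\ast})=\eul(vu^{\ast})=1$ and
$\eul(uu^{\ast})=p=0$, so $E=1+\cyc$. Hence the undotted webs $uv^{\ast}$ and $vu^{\ast}$ multiply to $+1_u$
if the phantom edge of $v$ runs leftwards, and to $-1_u$ if it runs rightwards.

In the language of \cite[Section 4.2]{ETW}, this product is a phantom surgery followed by a non-nested merge.
The signs listed there for these two steps do not depend on orientations. As far as we can see, the list
has to be supplemented here by a sign for the closed seam, and so we have not tried to match it case by case.

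If $v'$ is $v$ with the opposite orientation, then $vv'^{\ast}$ is not well-oriented. So the triple product
of the undotted webs $vu^{\ast}$, $uv'^{\ast}$, $v'u^{\ast}$ vanishes in $\W$ for exactly one bracketing.
For this reason we use $\hW$ whenever associativity matters.
\end{example}

\section{Foams and the type \texorpdfstring{$\mathrm{D}$}{D} arc algebra}\label{sec:typeD}

\subsection{Recalling the algebra}

A \emph{cup diagram} is a crossingless matching of the vertices $1,\dots,2K$ by cups, in which some of the
outermost cups carry a \emph{mark}. The two ends of a cup have opposite parity, and the right end of an
outermost cup is even. A weight $\lambda\in\{\wedge,\vee\}^{2K}$ \emph{orients} a diagram if unmarked arcs join
different symbols and marked arcs join equal ones. A \emph{block} $\Lambda$ consists of all weights with
given $K$ and given parity of the number of $\wedge$'s. The cup diagrams of $\Lambda$, those oriented by
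one of its weights, are all those whose number of marks has a certain parity.

The algebra $\AD=\bigoplus_\Lambda\AD_\Lambda$ has a basis of triples $c\lambda d^{\ast}$, where
$\lambda\in\Lambda$ orients both $c$ and $d$. The degree is the number of cups and caps whose right end is labeled $\vee$.
The diagram $cd^{\ast}$ is orientable exactly when each circle has an even number of marks, and then each circle
$C$ has two orientations. It is \emph{clockwise} if its rightmost vertex $\B(C)$ is labeled $\vee$.
The following count is known \cite{ES}; we include its proof.

\begin{lemma}\label{lem:degree}
We have $\deg(c\lambda d^{\ast})=K-\#\text{circles}+2\,\#\text{clockwise circles}$.
\end{lemma}

The product of $c\lambda d^{\ast}$ and $d'\mu e^{\ast}$ is zero unless $d=d'$. In that case stack
$de^{\ast}$ on top of $cd^{\ast}$, and remove the cap-cup pairs of the middle section $d^{\ast}d$ one by one.
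A \emph{surgery} replaces a pair with ends $i<j$ by two unmarked vertical lines. It is permitted if the
cap and the cup can be joined without crossing other arcs, and no marked arc of the middle section lies to their right.
(In \cite{ETW} the leftmost such pair is taken; we allow any.) We call the diagrams that occur \emph{stages}.

For a non-orientable stage $D$ put $M(D)=0$. Otherwise let $M(D)$ be the polynomial ring with one variable
$x_a$ for each vertex $a$ on either horizontal line, modulo
\[
x_a^2=0,\qquad
x_a=\begin{cases}
-x_b&\text{if an unmarked cup or cap joins $a$ and $b$},\\
\phantom{-}x_b&\text{if a marked cup or cap, or a vertical line, joins them}.
\end{cases}
\]
An orientation of $D$ stands for the monomial $\prod_{C\text{ clockwise}}x_{\B(C)}$.
A surgery which merges two circles acts by $x_a\mapsto x_a$. One which splits a circle acts as multiplication by
\begin{equation}\label{eq:split}
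(-1)^i(x_j-x_i)\ \text{ for an unmarked pair},\qquad
(-1)^i(x_j+x_i)\ \text{ for a marked pair}.
\end{equation}
The product is the composite of these maps. This is the polynomial form of the definition in \cite{ES}.
Replacing each variable by $\pm x_{\B(C)}$, with one sign per unmarked arc on the way, gives the rules as they are
printed in \cite[Section 5.1]{ETW}.

\subsection{The embedding}

\begin{definition}
Let $c$ be a cup diagram, and number its marks $1,2,\dots$ from the right. Add a boundary point to the right
of $c$, and one to the left if the number of marks is even. Below $c$ draw phantom edges from the right point
to mark $1$, from mark $2$ to mark $3$, from mark $4$ to mark $5$, and so on. The last edge ends at the left
point if there is one; without marks, a single edge joins the two new points. The result is the cup web $u(c)$.
\end{definition}

For example, with three marks:
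\[
\begin{tikzpicture}[scale=.7]
\draw[dotted] (.5,0)--(11.5,0);
\draw[thick] (1,0) arc(180:360:.5) (3,0) arc(180:360:.5) (5,0) arc(180:360:.5)
 (8,0) arc(180:360:.5) (7,0) arc(180:360:1.5 and 1);
\draw[red,dashed,thick,->] (11,0) .. controls (11,-2) and (8.5,-2) .. (8.5,-1);
\draw[red,dashed,thick,->] (5.5,-.5) .. controls (5.5,-1.6) and (1.5,-1.6) .. (1.5,-.5);
\foreach \x in {2,5,10} \node[above] at (\x,0) {$+$};
\foreach \x in {1,6,7} \node[above] at (\x,0) {$-$};
\end{tikzpicture}
\]
The webs $u(c)$ are pairwise different, and two of them have the same boundary exactly when they belong to the same block.

A coloring of $u(c)$, or of $c$ for short, is a function $\kappa\colon\{1,\dots,2K\}\to\{\pm1\}$ with equal values
at the ends of unmarked cups and opposite values at the ends of marked cups. It is \emph{standard} if the
right end of the $n$-th marked cup has color $(-1)^{n-1}$ for all $n$, as in the picture.

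\begin{lemma}\label{lem:standard}
(a) If some cup diagrams have a common coloring, then they have a common standard coloring.

(b) If $\kappa$ is standard for $c$, then no vertex of $u(c)$ is odd. Moreover, $u(c)$ becomes a $\glt$-web if
the edge at each $a\in\{1,\dots,2K\}$ is directed upwards when $(-1)^a\kappa(a)=1$, and downwards otherwise.
\end{lemma}

Let $cd^{\ast}$ be orientable. Then $c$ and $d$ have a common coloring, hence a standard one, and
$u(c)u(d)^{\ast}$ is well-oriented. On circles with marks the standard coloring is unique.
We choose the seaming which joins the two ends of each negative edge of these circles, and the base points $\B(C)$.
If $\alpha$ is the set of clockwise circles of $c\lambda d^{\ast}$, put
\begin{equation}\label{eq:top}
\isotop(c\lambda d^{\ast})=\prod_{C\in\alpha}(-1)^{\B(C)+1}\cdot\cupf_\alpha\ \in\ \T(u(c)u(d)^{\ast})\{K\}.
\end{equation}
Let $1_\Lambda=\sum_c1_{u(c)}$, summed over the cup diagrams of $\Lambda$.
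Here is the precise form of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:top}
For every block $\Lambda$ and every permitted order of surgeries, $\isotop$ is an isomorphism of graded algebras
$\AD_\Lambda\to1_\Lambda\W1_\Lambda=1_\Lambda\hW1_\Lambda$.
\end{theorem}

\begin{corollary}\label{cor:bimod}
The product of $\AD$ is associative and does not depend on the permitted order. The assignment
\[
N\longmapsto\hW1_\Lambda\otimes_{\AD_\Lambda}N\otimes_{\AD_{\Lambda'}}1_{\Lambda'}\hW
\]
on graded $(\AD_\Lambda,\AD_{\Lambda'})$-bimodules is fully faithful and compatible with tensor products.
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Propositions~\ref{prop:eval} and~\ref{prop:basis}}

\subsubsection*{A state sum}

Repeat Definition~\ref{def:eval} with $\Z[t][X]/(X^2-t^2)$ in place of $A$, keeping the formulas for the trace and the bar.
This gives a polynomial $\ev f_t\in\Z[t]$ which specializes to $\ev f$ at $t=0$.
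Over $\mathbb{Q}(t)$, the elements $\eta_\sigma=(t+\sigma X)/2t$ for $\sigma=\pm1$ are orthogonal idempotents.
The bar exchanges them, and
\[
X\eta_\sigma=\sigma t\,\eta_\sigma,\qquad
\tr(\eta_\sigma)=(2\sigma t)^{-1},\qquad
\Delta(\eta_\sigma)=2\sigma t\,\eta_\sigma\otimes\eta_\sigma .
\]
So an ordinary facet of genus $g$ with $b$ boundary circles and $k$ dots contributes
\[
\textstyle\sum_\sigma(\sigma t)^k(2\sigma t)^{g+b-1}\,\eta_\sigma^{\otimes b}.
\]
A seam with $\eta_\sigma$ on its right contributes $(2\sigma t)^{-1}$ if it has $\eta_{-\sigma}$ on its left,
and zero otherwise. The surviving terms are therefore indexed by the colorings of $f$.

For any facet we have $g+b-1=(b-\chi)/2$ and $g-1=(-b-\chi)/2$. If there are $s$ seams, then the positive,
the negative and the phantom facets each have $s$ boundary circles in total. Hence the exponent of $2t$
is $-\chi(\hat f)/2$. The negative and phantom facets together give the sign $(-1)^{\chi(f_-)/2}$,
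whose exponent is thus an integer. The seams and dots give $(-1)^{\theta(f)+\delta(f)}$. We obtain
\begin{equation}\label{eq:statesum}
\ev f_t=\sum_\kappa\varepsilon(f,\kappa)\;t^{\#\text{dots}}\,(2t)^{-\chi(\hat f)/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:eval}]
Without colorings the sum is empty. Otherwise fix one, $\kappa$. All others arise by reversing $\kappa$ on some
components $S$ of $\hat f$. In the scalar factors above $\sigma$ and $t$ occur only as $\sigma t$, so reversing
$\kappa$ on $S$ amounts to replacing $t$ by $-t$ in the factors belonging to $S$. If $S$ has $k_S$ dots, this gives
\[
\ev f_t=\varepsilon(f,\kappa)\prod_S\sum_{\sigma}(\sigma t)^{k_S}(2\sigma t)^{-\chi(S)/2}
=\varepsilon(f,\kappa)\,\ev{\hat f}_t .
\]
Now set $t=0$.
\end{proof}

\subsubsection*{The basis}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
Let $C$ be a circle of $\Gamma$. Each phantom edge inside $C$, and each circle nested in $C$, has as many
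sources as sinks. Hence so does the set of vertices of $C$ whose phantom edge is attached on the inside.
If $C$ has vertices, then two neighboring ones are attached on the same side. For otherwise the sides would
alternate, as sources and sinks do, and the inner vertices would be all sources or all sinks.
Join two such neighbors by a seam and disregard them from now on. Alternation and balance persist,
so repeating this gives a seaming.

Let $\Gamma$ have $n$ circles, and thus $2^n$ colorings. Consider the matrix $(\ev{gf}_t)$, with rows indexed by the foams
$g\colon\Gamma\to\varnothing$ and columns by the foams $f\colon\varnothing\to\Gamma$.
We claim that its rank is at most $2^n$.

Sort the terms of \eqref{eq:statesum} by the coloring they induce on $\Gamma$. Once this is fixed, $g$ and $f$
are colored independently. So it suffices to write each term, over an algebraic closure of $\mathbb{Q}(t)$,
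as a factor depending on the colored foam $g$ times one depending on the colored foam $f$.
This is clear for the Euler characteristics, which add under gluing along circles, for the dots,
and for the seams that miss $\Gamma$. For the other odd seams, number the odd sources and the odd sinks of $\Gamma$
from $1$ to $r$. (If their numbers differ, there are no terms.) The seams of $g$ and of $f$ then define
permutations $\pi_g$ and $\pi_f$, and the odd seams of $gf$ meeting $\Gamma$ are the cycles of $\pi_g^{-1}\pi_f$.
They contribute $(-1)^r\operatorname{sgn}(\pi_g)\operatorname{sgn}(\pi_f)$, which proves the claim.

The underlying surface of $\cupf_\beta^{\ast}\cupf_\alpha$ consists of $n$ spheres, and a sphere with
$0$, $1$ or $2$ dots has value $0$, $1$ or $0$. By the preceding proof,
$\ev{\cupf_\beta^{\ast}\cupf_\alpha}_t$ is $\pm1$ if $\beta=\alpha^c$, and zero otherwise.
So we have an invertible submatrix of size $2^n$, and every column is a combination of the columns $\cupf_\alpha$.
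Reading off the coefficients in the rows $\cupf_\beta^{\ast}$ gives
\[
\ev{gf}_t=\sum_\alpha
\frac{\ev{\cupf_{\alpha^c}^{\ast}\,f}_t}{\ev{\cupf_{\alpha^c}^{\ast}\,\cupf_\alpha}_t}\;\ev{g\,\cupf_\alpha}_t .
\]
This identity holds in $\Z[t]$, so it specializes to \eqref{eq:expand}. The same submatrix shows that the
$\cupf_\alpha$ are linearly independent over $\K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

By Proposition~\ref{prop:basis}, $\isocomb$ is an isomorphism of graded modules.
If $uw^{\ast}$ is not well-oriented, both products vanish by definition. If $(u,v,w)$ has no coloring,
then neither has any closed foam containing $m$, so both products vanish by Proposition~\ref{prop:eval}.

Otherwise take any coloring $\kappa$. Write $\cupf_U$ for $\isocomb(U)$, and $Y^c$ for $Y$ with the complementary dots.
By \eqref{eq:expand}, the coefficient of $\cupf_Y$ in $\cupf_U\cdot\cupf_V$ is $\ev{F}/\ev{G}$, where
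\[
F=\cupf_{Y^c}^{\ast}\circ m\circ(\cupf_U\sqcup\cupf_V),\qquad G=\cupf_{Y^c}^{\ast}\circ\cupf_Y .
\]
The coloring extends to $F$ and $G$, and $\Kh(\hat F)=n_{U,V}^Y$ and $\Kh(\hat G)=1$.
By Proposition~\ref{prop:eval} the coefficient is $\varepsilon(F,\kappa)\varepsilon(G,\kappa)\,n_{U,V}^Y$.

The negative part of the cup foam of $\Gamma$ is glued from the negative faces and the phantom discs along the seams,
so its Euler characteristic is $\eul(\Gamma)$. The surface $m_-$ is homotopy equivalent to
$u_-$, $v_-$ and $w_-$ glued at their $p$ common boundary points, so $\chi(m_-)=3\cdot\frac p2-2p=-\frac p2$. Thus
\begin{align*}
\chi(F_-)&=\eul(uv^{\ast})+\eul(vw^{\ast})+\eul(uw^{\ast})-\tfrac p2, & \theta(F)&=\cyc,\\
\chi(G_-)&=2\,\eul(uw^{\ast}), & \theta(G)&=\odd(uw^{\ast}).
\end{align*}
In particular $E=\frac12\chi(F_-)-\frac12\chi(G_-)+\theta(F)+\theta(G)$ is an integer.
The dots of $Y^c$ occur in both $F$ and $G$, so
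$\varepsilon(F,\kappa)\varepsilon(G,\kappa)=(-1)^{E+\delta(U)+\delta(V)+\delta(Y)}$.
Hence \eqref{eq:product} computes the product in $\W$, whichever coloring was chosen.\qed

\subsection{Proof of Theorem~\ref{thm:top}}

\subsubsection*{Degrees and standard colorings}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
We show that a single circle with $2r$ vertices has degree $r+1$ if it is clockwise, and $r-1$ otherwise.
This is clear for $r=1$. If $r>1$, some arc joining neighbors $i,i+1$ is nested in another.
Say it is a cap. It is unmarked, so $\lambda_i\neq\lambda_{i+1}$, and it avoids the rightmost vertex.
Let cups join $i$ to $h$ and $i+1$ to $l$. Straighten these three arcs into one cup joining $h$ and $l$,
adding marks modulo two. Marks remain on outermost arcs.

If $h<i<l$, the right ends $i,i+1,l$ are replaced by $l$. If $i<l<h$, the right ends $h,i+1,l$ are replaced by $h$,
and $\lambda_{i+1}\neq\lambda_l$ by nesting. If $l<h<i$, the right ends $i,i+1,i+1$ are replaced by $h$,
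and $\lambda_h=\lambda_{i+1}$ by nesting. Each time the degree and $r$ both drop by one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
(a) Given a common coloring $\kappa$, walk on $\Z$, starting at $0$ and taking the step $(-1)^a\kappa(a)$ for
$a=2K,\dots,1$ in turn. The step of $a$ lies in a unique interval $[2q(a),2q(a)+2]$ with $q(a)\in\Z$.

The two steps of an unmarked cup are opposite. Since nested cups are unmarked, the steps strictly between
the ends of any cup add up to zero. So the two steps of an unmarked cup cross the same unit interval.
The two steps of the $n$-th marked cup $(i,j)$ are both equal to $\kappa(j)$, and they lead from some $2h$ to $2h+2\kappa(j)$.
Here $h\equiv n-1\pmod 2$, because each earlier marked cup changed $h$ by $\pm1$.

In both cases $q$ takes the same value at the two ends of the cup. Hence $\kappa'=(-1)^q\kappa$ is again a
common coloring. For the $n$-th marked cup, $q(j)$ is $h$ if $\kappa(j)=1$, and $h-1$ if $\kappa(j)=-1$.
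So $\kappa'(j)=(-1)^h=(-1)^{n-1}$.

(b) For odd $n$, the phantom edge at mark $n$ points upwards, so its right side faces the right end of the cup,
which is positive. For even $n$ it points downwards, so its right side faces the left end, which is positive.
The stated rule directs both halves of this cup upwards for odd $n$ and downwards for even $n$,
and it directs each unmarked cup consistently.
\end{proof}

\subsubsection*{Counting splits}

Let $\kappa$ be a common standard coloring of $c$, $d$ and $e$. Used on both horizontal lines, it colors every stage.
Call the surgery at $i<j$ \emph{negative} if $\kappa(j)=-1$.

\begin{lemma}\label{lem:splits}
For every permitted order, the number $s$ of negative surgeries which split a circle equals $-E$,
where $E$ is the number \eqref{eq:E} for $(u(c),u(d),u(e))$ and $\kappa$.
\end{lemma}

\begin{proof}
Write $\ell(\Gamma)$ for the number of components of $\Gamma_-$, and $\ell_{cd}$ for $\ell(u(c)u(d)^{\ast})$.
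In our seaming each seam cuts off one negative face, the other negative faces belong to unmarked negative circles,
and the loops run parallel to the remaining components of the negative part. So $\eul=\ell$ for the three closed webs.
There are no odd seams. Each arc of $u(d)_-$ has as its right end either the added right point or the negative right end
of a cup, and all of these occur. So $p/2=N+1$, where $N$ is the number of negative surgeries. Therefore
\begin{equation}\label{eq:ED}
2E=\ell_{cd}+\ell_{de}-\ell_{ce}-N-1 .
\end{equation}

\emph{A web for each stage.}
Draw a simple closed curve clockwise around a stage $D$, touching $D$ exactly at the marks. We call it the \emph{belt}.
It descends on the right of $D$ and passes the marks of $c$. It then enters the middle section from the left,
visits the remaining marks of $d^{\ast}$, turns around, and visits those of $d$. It returns through the marks of $e^{\ast}$.
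The belt exists because a permitted surgery never creates a vertical line to the left of a remaining mark of the middle section.

The marks cut the belt into an even number of arcs. Keep every second one as a phantom edge, starting with the one on
the right of $D$; if there are no marks, keep the whole belt. This gives a colored closed web $\Gamma(D)$.
The numbers of marks of $c$, $d$ and $e$ have the same parity, so each mark is a source or a sink just as in
$u(c)$, $u(d)^{\ast}$, $u(d)$ or $u(e)^{\ast}$. Hence $\Gamma(D)$ has the following property:
\begin{equation}\label{eq:star}
\text{no vertex is odd, and the unbounded region lies to the left of every phantom edge.}
\end{equation}
For the last stage, $\Gamma(D)=u(c)u(e)^{\ast}$. For the first, $\Gamma(D)$ arises from
$u(c)u(d)^{\ast}\sqcup u(d)u(e)^{\ast}$ by a saddle joining their rightmost phantom edges.
So over the whole multiplication $\ell$ changes from $\ell_{cd}+\ell_{de}-1$ to $\ell_{ce}$.

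\emph{Claim: if a colored closed web $\Gamma$ satisfies \eqref{eq:star}, then all negative edges of a circle lie on
the same component of $\Gamma_-$.}
Only circles with vertices matter. Walk along the boundary of the unbounded region, starting on a phantom edge.
At its end the walk turns onto the left ordinary edge, which is negative. At the other end of that edge it turns onto
a phantom edge again, since all phantom edges are attached to the circles from outside.
Thus every component of $\Gamma_-$ through a vertex is a boundary curve of the unbounded region.
A connected component of a plane graph carries at most one such curve, and the claim follows.

\emph{The effect of a surgery.}
Let $D\to D'$ be the surgery at $i<j$. Apply to $\Gamma(D)$ an ordinary saddle between the cap and the cup,
close to $j$ and to the right of the turning point of the belt. Both strands have color $\kappa(j)$ there.
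The resulting web $\Gamma'$ has the same belt, so it still satisfies \eqref{eq:star}.
If the pair is unmarked, then $\Gamma'=\Gamma(D')$. If it is marked, its two marks are now neighbors both on the
new left strand and on the belt, and erasing them gives $\Gamma(D')$. Between them $\Gamma'_-$ runs along the strand
if $\kappa(j)=-1$, and along the belt if $\kappa(j)=1$. Erasing the marks merely contracts this piece.
So $\ell(\Gamma')=\ell(\Gamma(D'))$ in either case.

Consequently only negative surgeries change $\ell$, and these act on the negative part by a planar saddle.
If such a surgery splits a circle, then by the claim both feet of the saddle lie on one component of
$\Gamma(D)_-$, and $\ell$ goes up by one. If it merges two circles, the same argument applies to the reverse
saddle $\Gamma'\to\Gamma(D)$, and $\ell$ goes down by one. Hence
\[
s-(N-s)=\ell_{ce}-(\ell_{cd}+\ell_{de}-1),
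\]
and comparison with \eqref{eq:ED} gives $s=-E$.
\end{proof}

\subsubsection*{The embedding}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
If $cd^{\ast}$ is not orientable, then $u(c)u(d)^{\ast}$ has no coloring, and $\T(u(c)u(d)^{\ast})=0$ by
Proposition~\ref{prop:eval}. Otherwise this web is well-oriented. So $1_\Lambda\W1_\Lambda=1_\Lambda\hW1_\Lambda$
as algebras. By Proposition~\ref{prop:basis} and Lemma~\ref{lem:degree}, $\isotop$ is a graded linear isomorphism
onto it. It remains to compare the products for three cup diagrams $c,d,e$.

\emph{Suppose they have a common coloring.} Choose it standard, and put $z_a=(-1)^{a+1}\kappa(a)x_a$.
At every stage the relations of $M(D)$ say that $z_a^2=0$ and that $z_a$ depends only on the circle through $a$.
So $M(D)$ is a tensor product of copies of $A$, one for each circle, and a merge is the multiplication of $A$.
Both expressions in \eqref{eq:split} equal $\kappa(j)(z_i+z_j)$, so a split is $\kappa(j)\Delta$.
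Thus the monomials in the $z_a$ multiply by $(-1)^s$ times Khovanov's rule.

By \eqref{eq:top}, $\isotop$ sends these monomials to the elements $(-1)^{\delta(U)}\cupf_U$.
By Theorem~\ref{thm:model}, those multiply by $(-1)^E$ times Khovanov's rule.
The two signs agree by Lemma~\ref{lem:splits}.

\emph{Suppose they have none.} Then the product in $\W$ is zero. To see the same in $\AD$, work over $\Z[t]$ with the
relations $x_a^2=t^2$. The surgery maps remain well-defined, since $x_i^2=x_j^2$.
A coloring of a stage $D$ labels the vertices on both lines by $\pm1$, changing sign exactly along marked arcs.
The substitutions $x_a=(-1)^{a+1}\kappa(a)t$ embed $M(D)$ into the functions on the colorings $\kappa$ of $D$.

Let $D\to D'$ be a surgery and $\kappa$ a coloring of $D'$. We claim that the output can be non-zero at $\kappa$
only if $\kappa$ also colors $D$ and the input is non-zero at $\kappa$. We may assume that $D$ is orientable.
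After a merge, every coloring of $D'$ then colors $D$. For a split, \eqref{eq:split} takes the value
$t(\kappa(j)+\kappa(i))$ or $t(\kappa(j)-\kappa(i))$ respectively, and this vanishes unless $\kappa$ colors $D$.
This proves the claim. So a product can be non-zero only at a coloring of all stages, which would be a common
coloring of $c,d,e$. Hence it is zero, and it stays zero for $t=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bimod}]
The first statement holds because $\hW$ is associative and $\isotop$ does not depend on the order.
The displayed functor is left adjoint to $P\mapsto1_\Lambda P1_{\Lambda'}$, and the unit of the adjunction is invertible by
Theorem~\ref{thm:top}. So it is fully faithful. It is compatible with tensor products because
$1_\Lambda\hW\otimes_{\hW}\hW1_\Lambda\cong\AD_\Lambda$.
\end{proof}

\end{document}
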